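\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{claim}[theorem]{Claim}
\numberwithin{equation}{section}
\newenvironment{restate}[1]{\par\medskip\noindent\textbf{Theorem \ref{#1}.}\itshape}{\par\medskip}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\area}{area}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\HH}{\mathbb H}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\OO}{\mathcal O}

\begin{document}

\title{A linear lower bound for the volumes of all lifts of a typical closed geodesic}
\author{Claude}
\date{Autonomous unpublished manuscript}

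\begin{abstract}
A filling closed geodesic on a closed hyperbolic surface lifts to many knots in the projective unit tangent bundle, all with hyperbolic complement. We prove that, outside an exponentially small proportion of closed geodesics, every lift has volume at least a constant times the length. This order is optimal, and it follows that the canonical lift of a typical geodesic minimizes volume up to a bounded factor. Rodr\'iguez-Migueles conjectured that the canonical lift always minimizes volume. We show that this fails on every closed surface, by an unbounded factor.
\end{abstract}
\maketitle

\section{Introduction}

Let $\Sigma$ be a closed oriented hyperbolic surface and $\gamma$ a closed geodesic on it, always assumed primitive. A \emph{lift} of $\gamma$ is a smooth embedding $\widetilde\gamma\colon\mathbb S^1\to PT^1\Sigma$ that projects to $\gamma$. The tangent lines of $\gamma$ form the \emph{canonical lift} $\widehat\gamma$. The other lifts differ from it by crossing changes and by winding around the fibres. When $\gamma$ fills $\Sigma$, the complement $M_{\widetilde\gamma}$ of any lift is hyperbolic \cite{FH13,CR20}, and one would like to read its volume from $\gamma$.

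Bergeron, Pinsky and Silberman \cite{BePS19} proved that $\Vol(M_{\widehat\gamma})\le C\ell(\gamma)$, and experiments on the modular surface \cite{BrPS19} suggest that linear growth is the rule. Rodr\'iguez-Migueles \cite{RM20} bounded the volume of any lift from below by counting the distinct arcs of $\gamma$ in a pants decomposition. Such a count is at most of order $\ell(\gamma)/\log\ell(\gamma)$. Cremaschi, Krifka, Mart\'inez-Granado and Vargas Pallete \cite{CKMV} used it to prove, on certain closed surfaces, that $\Vol(M_{\widehat\gamma})\ge\ell(\gamma)^a$ for typical $\gamma$, with an exponent $a<1/2$. They asked for a linear bound. Our main result is a linear bound that holds however the crossings are chosen.

\begin{theorem}\label{main}
There are $c,\kappa>0$, depending on $\Sigma$, such that for large $L$ all but a proportion $e^{-\kappa L}$ of the closed geodesics $\gamma$ of length at most $L$ are filling and satisfy
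$$\Vol(M_{\widetilde\gamma})\ge c\,\ell(\gamma)\qquad\text{for every lift }\widetilde\gamma.$$
\end{theorem}

Together with the upper bound of \cite{BePS19}, this yields:

\begin{corollary}\label{cor}
For the same geodesics,
$$c\,\ell(\gamma)\le\min_{\widetilde\gamma}\Vol(M_{\widetilde\gamma})\le\Vol(M_{\widehat\gamma})\le C\,\ell(\gamma).$$
\end{corollary}

Rodr\'iguez-Migueles conjectured (\cite{RM20}, Conjecture 5.2) that the middle inequality is an equality for every filling geodesic. Corollary \ref{cor} proves this up to a bounded factor for typical geodesics. For arbitrary geodesics even that weaker statement is false.

\begin{theorem}\label{counter}
On every closed oriented hyperbolic surface there are filling closed geodesics $\gamma_n$ and lifts $\widetilde\gamma_n$ such that, for all large $n$,
$$\Vol(M_{\widetilde\gamma_n})\le Cn\qquad\text{and}\qquad\Vol(M_{\widehat\gamma_n})\ge c\,n\log n.$$
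\end{theorem}

We deduce Theorem \ref{main} from a stronger counting statement. Call $\gamma$ \emph{coarsely dense} if $\widehat\gamma$ is $\frac1{10}$-dense in $PT^1\Sigma$ for the Sasaki metric. Such a geodesic crosses every complete geodesic, so it fills.

\begin{theorem}\label{count}
For every $\delta>0$ there is $\varepsilon>0$ such that, for large $L$, at most $e^{\delta L}$ coarsely dense closed geodesics of length at most $L$ have a lift with $\Vol(M_{\widetilde\gamma})\le\varepsilon L$.
\end{theorem}

The main ingredient of Theorems \ref{counter} and \ref{count} is that braids of small volume realize few permutations. A \emph{cone torus} is a hyperbolic orbifold whose underlying surface is a torus and whose cone points all have order $5$. We write $V_C(X,Y)$ for the convex core volume of the quasi-Fuchsian orbifold with conformal boundary $X$ and $Y$.

\begin{theorem}\label{perm}
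There is a universal constant $C$ with the following property. If $X$ and $Y$ are cone tori with $m$ cone points, then the homeomorphisms $h\colon X\to Y$ with $V_C(X,h^*Y)\le V$ induce at most $e^{C(m+V)}$ bijections between the cone points.
\end{theorem}

Thus most of the $m!$ bijections require volume of order at least $m\log m$. The proof adapts two ideas. One is to move through Teichm\"uller space by decreasing renormalized volume, reopening pinched curves when necessary. This is due to Bridgeman, Brock and Bromberg \cite{BBB}, whose constants depend on the topology. The other is the encoding of sequences of local moves by Sleator, Tarjan and Thurston \cite{STT92}. From \cite{RM20} we take the idea of cutting along vertical tori and the use of Dehn filling to produce spiralling geodesics. As in \cite{AST07}, the cuts are made along least area surfaces.

In Section \ref{s2} we study the vertical tori, and we bound quasi-Fuchsian volumes by the volume of a region between them. Section \ref{s3} proves Theorem \ref{perm}. Section \ref{s4} constructs the geodesics of Theorem \ref{counter}, and Section \ref{s5} proves Theorems \ref{count} and \ref{main}. Section \ref{s6} records what remains open.

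The letters $c$ and $C$ denote positive constants that may change from line to line. They are universal in Sections \ref{s2} and \ref{s3}, and may depend on $\Sigma$ afterwards. Other dependence is shown by subscripts. Fundamental groups are orbifold fundamental groups.

\section{Topology and geometry of $M_{\widetilde\gamma}$}\label{s2}

In this section we replace $M_{\widetilde\gamma}$ by a closed orbifold, realize its vertical tori as minimal surfaces, and prove the volume comparison used in both applications.

\subsection{Hyperbolicity}

We use the following result (see also \cite{CRY}, Lemma 3.1).

\begin{theorem*}[Foulon--Hasselblatt \cite{FH13}, Cremaschi--Rodr\'iguez-Migueles \cite{CR20}]
A link in $PT^1\Sigma$ that lifts a filling collection of primitive curves in minimal position has hyperbolic complement, provided that no two components with homotopic projections are joined by an essential annulus in the complement.
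\end{theorem*}

\begin{lemma}\label{orb}
Let $M$ be a hyperbolic link complement in $PT^1\Sigma$. Reinserting one component as singular locus of order $5$ gives a hyperbolic orbifold $O$ with $\Vol(O)\le\Vol(M)$.
\end{lemma}

\begin{proof}
A closed orientable $2$-suborbifold with $\chi\ge0$ is a torus without cone points or a sphere with at most two. Spheres in $PT^1\Sigma$ separate, so one cone point is impossible. Since $M$ has no essential sphere, annulus or torus, $O$ is irreducible and atoroidal. It is therefore geometric \cite{BLP05}. Its group surjects onto $\pi_1\Sigma$, so it is hyperbolic or Seifert fibred. In the second case the singular locus would be a fibre and $M$ would be Seifert fibred. Finally, a finite manifold cover of $O$ is a Dehn filling of a cover of $M$ of the same degree, and filling decreases volume \cite{Thu79}.
\end{proof}

To \emph{forget} part of the singular locus of an orbifold is to declare its points regular. On fundamental groups this kills the corresponding meridians.

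\subsection{Walls}

Let $O$ be the closed orbifold associated with a lift of a filling geodesic $\gamma$. Covers of $\Sigma$ induce covers of $O$. Let $\OO$ be the cover induced by $\HH^2$. Its underlying space is $\HH^2\times\mathbb S^1$, and its singular locus has one component over each line covering $\gamma$. We call these components \emph{strands} and identify them with their lines.

Let $\alpha\ne\gamma$ be a closed geodesic, covered by a line $A$. Let $O_\alpha$ be the cover induced by the annulus $\HH^2/\mathrm{Stab}(A)$. The \emph{wall} $T_\alpha\subset O_\alpha$ is the preimage of the core of this annulus. It is a torus with one cone point for each crossing of $\gamma$ with $\alpha$, and it embeds in $O$ when $\alpha$ is simple. The preimage $T_A\subset\OO$ of $A$ is a cylinder with one cone point for each strand crossing $A$.

\begin{lemma}\label{retract}
\leavevmode
\begin{enumerate}
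\item The group $\pi_1T_\alpha$ is a retract of $\pi_1O_\alpha$. The retraction restricts to a retraction $r_A\colon\pi_1\OO\to\pi_1T_A$. It kills the meridians of strands missing $A$, and sends a meridian of any other strand to a meridian of the same strand.
\item Let $\Pi$ be a half-plane bounded by a strand $s$. There is a homomorphism $\pi_1\OO\to\ZZ/5$ equal to $\pm1$ on meridians of $s$ and to $0$ on all other meridians. For a line $B$ disjoint from $s$, its restriction to $\pi_1T_B$ is, up to sign, the degree along the fibre if $B\subset\Pi$, and is zero otherwise.
\end{enumerate}
\end{lemma}

\begin{proof}
On a geodesic crossing $A$, the signed distance to $A$ has no critical point. After we forget the strands missing $A$, this function therefore identifies $O_\alpha$ with $T_\alpha\times\mathbb R$. Projection to $T_\alpha$ proves (1). For (2), extend $s$ to a section of the bundle over $\Pi$ and take intersection numbers with this section.
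\end{proof}

\begin{lemma}\label{minimal}
Each wall $T_\alpha$ is homotopic to a least area $2$-orbifold $W_\alpha$, with the following properties.
\begin{enumerate}
\item Its principal curvatures are bounded by $C$. With the hyperbolic metric in its conformal class, its map to $O$ is $1$-Lipschitz.
\item Consider disjoint simple closed geodesics, none covering $\gamma$, in a finite cover $\Sigma'$ of $\Sigma$. In the induced cover $O'$, the corresponding covers of the $W_\alpha$ are embedded and disjoint. They cut $O'$ into pieces with the same fundamental groups and peripheral subgroups as the vertical tori do.
\end{enumerate}
\end{lemma}

\begin{proof}
Walls are $\pi_1$-injective by Lemma \ref{retract}. Pass to the cover corresponding to a torsion-free normal subgroup of finite index in $\pi_1T_\alpha$. A least area surface exists there \cite{SY79}. It is embedded, and its translates by the finite deck group are equal or disjoint \cite{FHS83}. The deck group preserves the two sides of the wall, hence the order of these translates, so they coincide. The surface thus descends to an orbifold $W_\alpha$. Applying this argument to smaller subgroups shows that all finite manifold covers of $W_\alpha$ have least area.

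The curvature bound is Schoen's estimate for stable surfaces \cite{Sch83}. The induced metric has curvature at most $-1$, so the Ahlfors--Schwarz lemma gives the Lipschitz bound.

For (2), work in a finite manifold cover of $O'$. No piece cut out by the vertical surfaces is an interval bundle, because each piece has nonabelian image in $\pi_1\Sigma$ and each wall has cyclic image. Hence the least area surfaces are embedded and disjoint \cite{FHS83}, and they form a system isotopic to the vertical one \cite{Wal68}. Corresponding lifts to $\HH^3$ are those with equal stabilizers, so the correspondence between pieces is $\pi_1O'$-equivariant.
\end{proof}

\subsection{Cone tori}

A cone torus with $m\ge1$ cone points has area $8\pi m/5$. Fix a small Margulis constant $\varepsilon_0$. The points lying on a loop of infinite order and length less than $\varepsilon_0$ form at most $m$ annuli, called \emph{collars}. Collars and cone points are at a definite distance from one another, also in the universal cover. Forgetting some but not all cone points, and keeping the conformal structure, gives another cone torus. The identity map to it is $1$-Lipschitz by the Schwarz lemma.

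\subsection{The volume between two walls}

In the next estimate the error term counts only the cone points that are kept, however many are forgotten.

\begin{proposition}\label{compare}
Let $R$ be a compact connected $3$-suborbifold of a complete oriented hyperbolic orbifold with finitely generated group. Suppose that $\partial R$ is smooth, with principal curvatures bounded by $k$. Let $S$ be a cone torus with $m$ cone points, and let $\rho\colon\pi_1R\to\pi_1S$ be a homomorphism such that:
\begin{enumerate}
\item two components of $\partial R$ are tori with cone points of order $5$, and on each of them $\rho$ is induced by forgetting cone points and identifying the result with $S$;
\item the group of every other component is mapped into an infinite cyclic subgroup.
\end{enumerate}
If $X$ and $Y$ are the two resulting conformal structures on $S$, then
$$V_C(X,Y)\le C_k\,(m+\Vol(R)).$$
\end{proposition}

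\begin{proof}
Constants in this proof may depend on $k$. Let $\pi_1S$ act on $\HH^3$ as the quasi-Fuchsian group uniformizing $X$ and $Y$. Let $H$ be the convex hull of its limit set, and let $\omega$ be an invariant primitive of the volume form. It is bounded on $H$.

We define a $\rho$-equivariant map $f$ on the boundary of the universal cover of $R$. Over the two distinguished components, $f$ is the conformal map to the domain of discontinuity followed by the nearest point retraction to $H$. This retraction is uniformly Lipschitz \cite{EM87}. On each remaining component, $f$ is constant, equal to a point of the limit set fixed by its stabilizer. Since $\partial R$ is null-homologous, the distinguished components have opposite degrees over $S$. By Stokes' theorem,
$$\Big|\int_{\partial R}f^*\omega\Big|=V_C(X,Y).$$
We pass to a finite cover in which $R$ is a manifold and the ambient injectivity radius along $R$ is at least $1$. All integrals and counts below are divided by the degree of this cover.

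Disjoint surfaces of bounded curvature that pass very near a point are nearly parallel graphs there. So there is a small $r=r(k)$ such that each ball of radius $10r$ in the path metric of $R$ has two properties: it contains boundedly many $r$-separated points, and its intersection with $\partial R$ is covered by at most two discs of $\partial R$ of radius $50r$.

Let $e(x)$ be the Lipschitz constant of $f$ on the disc of radius $200r$ about $x\in\partial R$. In isothermal coordinates, the Schwarz lemma and the mean value inequality apply to the conformal maps above. The integral of their Jacobians is $\area(X)+\area(Y)$. Hence
\begin{equation}\label{energy}
e\le C\qquad\text{and}\qquad\int_{\partial R}e^2\le Cm.
\end{equation}

We now smooth the volume cocycle. Suppose we are given an invariant Lipschitz partition of unity $(\psi_i)$ on a universal cover, and equivariant points $p_i$ in $H$ or in the limit set. Brackets denote straight simplices. Put
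$$\Theta=\sum_{i,j,l}\Big(\int_{[p_i,p_j,p_l]}\omega\Big)\,\psi_i\,d\psi_j\wedge d\psi_l .$$
Since $\sum\psi_i=1$, Stokes' theorem gives, with signed volumes,
\begin{equation}\label{dTheta}
d\Theta=\sum_{h,i,j,l}\Vol[p_h,p_i,p_j,p_l]\;\psi_h\,d\psi_i\wedge d\psi_j\wedge d\psi_l .
\end{equation}

Take a maximal $r$-separated set $\{y_i\}$ in $R$ and a uniformly Lipschitz partition of unity subordinate to the balls $B(y_i,2r)$. If $y_i$ is within $r$ of $\partial R$, let $p_i$ be the image under $f$ of a nearest boundary point. Otherwise call $y_i$ \emph{interior} and choose $p_i\in H$ arbitrarily, subject to equivariance. There are at most $C\Vol(R)$ interior points. Hyperbolic tetrahedra have bounded volume, so \eqref{dTheta} gives
$$\Big|\int_{\partial R}\Theta\Big|\le C\Vol(R).$$

Next triangulate $\partial R$ by triangles of diameter at most $r$ that are uniformly bi-Lipschitz to a fixed triangle. Let $\Theta'$ be the form given by the barycentric coordinates $\psi'_a$ and the values of $f$ at the vertices. Then $\int_{\partial R}\Theta'$ is the integral of $\omega$ over the straightening of $f$. On each triangle, $f$ and its straightening are $Ce$-Lipschitz and $Ce$-close. By \eqref{energy}, this integral differs from $\int_{\partial R}f^*\omega$ by at most $Cm$.

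It remains to compare $\Theta$ with $\Theta'$. Apply \eqref{dTheta} on $\partial R\times[0,1]$ to the partition formed by the $(1-t)\psi_i$ and the $t\psi'_a$. The part of $\partial R$ within $2r$ of an interior point contributes at most $C\Vol(R)$. At any other point of $\partial R$, the vertices of the relevant tetrahedra lie in the images of at most two discs, with centres $x_1$ and $x_2$. Jacobi fields along a long geodesic decay exponentially away from its ends. So the convex hull of the two images has volume at most $C(e(x_1)^2+e(x_2)^2)$, whatever the distance between them. This includes the case where an image is a single ideal point. Each disc is near only a bounded area of $\partial R$ in the path metric of $R$, so by \eqref{energy} these points contribute at most $Cm$. Adding the estimates proves the proposition.
\end{proof}

\section{Permutations realized with small volume}\label{s3}

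In this section we prove the counting theorem for quasi-Fuchsian orbifolds.

\begin{restate}{perm}
If $X$ and $Y$ are cone tori with $m$ cone points, then the homeomorphisms $h\colon X\to Y$ with $V_C(X,h^*Y)\le V$ induce at most $e^{C(m+V)}$ bijections between the cone points.
\end{restate}

Give a tangent vector to Teichm\"uller space the norm $\inf\int|\mu|\,dA$, where $\mu$ runs over the Beltrami differentials representing it and $dA$ is hyperbolic area. Let $d$ be the resulting path distance. It is at most $Cm$ times the Teichm\"uller distance. For a bijection $\sigma$ between the cone points of $X$ and $Y$, put
$$d(X,Y;\sigma)=\inf\{d(X,h^*Y): h\colon X\to Y\text{ is a homeomorphism inducing }\sigma\}.$$
This satisfies the triangle inequality under composition of bijections. Theorem \ref{perm} follows at once from the next two propositions.

\begin{proposition}\label{path}
For $X$ and $Y$ in the Teichm\"uller space of a cone torus with $m$ cone points, $d(X,Y;\mathrm{id})\le C(m+V_C(X,Y))$.
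\end{proposition}

\begin{proposition}\label{few}
For cone tori $X$ and $Y$ with $m$ cone points, at most $e^{C(m+D)}$ bijections $\sigma$ satisfy $d(X,Y;\sigma)\le D$.
\end{proposition}

\subsection{Stretching cylinders}

A \emph{cylinder of height $t$} in a cone torus is a conformally embedded flat cylinder of circumference $1$ and height $t$, free of cone points.

\begin{lemma}\label{stretch}
Let $Z$ be a cone torus with $m$ cone points.
\begin{enumerate}
\item Stretching or twisting, at unit rate, a cylinder of large height $t$ whose core has infinite order moves $Z$ with speed at most $C/t^2$.
\item Replacing any number of disjoint cylinders of height $1$ by taller ones moves $Z$ a distance at most $Cm$.
\end{enumerate}
\end{lemma}

\begin{proof}
Stretching or twisting disjoint cylinders of height $t$ at unit rate is represented by a Beltrami differential of size at most $C/t$, supported on their middle thirds. We bound the hyperbolic area of these thirds for large $t$.

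Cylinders in a given homotopy class of infinite order lift to the annular cover. In the flat metric of circumference $1$ on this cover, their middle thirds lie at distance at least $t/3-C$ from both ends. That region has hyperbolic area at most $C/t$. This proves (1). There are at most $m$ such classes.

Any other cylinder surrounds a disc with at most one cone point. Let $a(y)$ be the area enclosed by its circle at height $y$. The Cauchy--Schwarz and isoperimetric inequalities give $a'\ge ca$. So the middle third has at most $Ce^{-ct}$ times the area of the cylinder.

The middle thirds therefore have total area at most $Cm/t$, a bound that is trivial for bounded $t$. To prove (2), stretch all cylinders together, stopping each at its final height. This path has length at most $\int_1^\infty Cm\,t^{-2}dt$.
\end{proof}

\subsection{Paths from renormalized volume}

\begin{proof}[Proof of Proposition \ref{path}]
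Let $V(Z)$ be the renormalized volume of the quasi-Fuchsian orbifold with boundary $X$ and $Z$. It is defined by passing to a finite manifold cover and dividing by the degree. We use two known facts (see \cite{BBB}, Section 1):
$$V_C(X,Z)-Cm\le V(Z)\le V_C(X,Z),\qquad dV(\mu)=\Re\int_Z\phi_Z\,\mu .$$
Here $\phi_Z$ is the Schwarzian derivative of the conformal map from the disc onto the component of the domain of discontinuity that covers $Z$. The dual norm of $dV$ is the supremum $\|\phi_Z\|_\infty$ of the pointwise hyperbolic norm. By Nehari's bound it is at most $3/2$. If it is at most $1/4$, then $X$ and $Z$ are at bounded Teichm\"uller distance \cite{AW62}, so $d(X,Z)\le Cm$.

For a small universal constant $\varepsilon_1\le1/8$, consider the function
$$\Phi(Z)=V(Z)+\varepsilon_1\,d(Y,Z;\mathrm{id}),$$
which is bounded below.

\begin{claim}\label{thick}
There are $\kappa,s\in(0,1)$, depending on $X$ and $Y$, such that every $Z$ with $\Phi(Z)\le\inf\Phi+\kappa$ has systole at least $s$.
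\end{claim}

Assume the claim. The mapping class group acts cocompactly on the $s$-thick part by isometries, so this sublevel set is complete for $d$. Ekeland's principle \cite{Eke74} gives a point $Z$ in its interior with $\Phi(Z')\ge\Phi(Z)-\varepsilon_1d(Z,Z')$ for all nearby $Z'$. Then $\|\phi_Z\|_\infty\le2\varepsilon_1$, so $d(X,Z)\le Cm$. Moreover,
$$\varepsilon_1\,d(Y,Z;\mathrm{id})\le\Phi(Y)+1-V(Z)\le V_C(X,Y)+Cm.$$
The proposition follows.
\end{proof}

\begin{proof}[Proof of Claim \ref{thick}]
Suppose that $\Phi(Z)\le\inf\Phi+1$, so that $V(Z)\le V(Y)+1$. Suppose also that $Z$ has a very short geodesic $\beta$. Its collar is a cylinder of height $t_1=\pi/\ell_Z(\beta)-O(1)$. For $\tau=x+it$, let $Z_\tau$ be obtained by replacing this cylinder by one of height $t$ with twist $x$. We consider $t\ge t_0$, with $t_0$ a large universal constant. The family is holomorphic and $Z=Z_{it_1}$. By stretching to a great height, twisting there and shrinking back, Lemma \ref{stretch} gives
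\begin{equation}\label{near}
d(Z,Z_\tau)\le C/t_1+C/t.
\end{equation}
In particular $V_C(X,Z_\tau)\le V(Y)+Cm$.

\emph{Step 1: the length of $\beta$ on $Z_\tau$.} This length $\ell$ satisfies
\begin{equation}\label{ell}
t\le\pi/\ell\le t+C.
\end{equation}
The first inequality is monotonicity of moduli. For the second, the collar of $\beta$ in $Z_\tau$ contains the inserted cylinder minus two ends of bounded height. Removing this shortened cylinder from the collar leaves two annuli of total modulus at least $\pi/\ell-t-C$. They are also present in $Z$, where they adjoin a cylinder of height $t_1-C$. Together these form an annulus of modulus at most $\pi/\ell_Z(\beta)\le t_1+C$, and \eqref{ell} follows.

\emph{Step 2: the complex length of $\beta$.} Normalize the quasi-Fuchsian group so that $\beta$ acts by $z\mapsto e^\Lambda z$ with $\Re\Lambda>0$. Here $\Lambda$ is the increment of $\log F$ around the cylinder, where $F$ is the developing map of $Z_\tau$. The function $G(\tau)=2\pi i/\Lambda$ is holomorphic. We show that
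\begin{equation}\label{G}
t\le\Im G(\tau)\le t+H_0,
\end{equation}
where $H_0$ depends only on $X$ and $Y$.

The coordinate $w=(\log z)/\Lambda$ identifies $\CC^*/\langle\beta\rangle$ with $\CC/(\ZZ+G\ZZ)$. The two components of the domain of discontinuity project to annuli homotopic to the horizontal circles, of moduli $\pi/\ell$ and $\pi/\ell_X(\beta)$. This gives the lower bound, and shows that $|\Lambda|$ is small. It also shows that the horizontal circles meet the limit set for a set of heights of measure at least
$$h=\Im G-\pi/\ell-\pi/\ell_X(\beta).$$

If $z\in\CC^*$ is a limit point and $b>0$, the point at Euclidean height $b|\Lambda z|$ above $z$ lies in the convex hull. Take $b$ large and universal, and $t_0$ large compared with $b$. The unit ball about this point then lies in the Margulis tube of $\beta$, whose stabilizer is $\langle\beta\rangle$, and its image in the quotient has volume at least $c$. Two such images are disjoint when the values of $\Im w$ differ by more than $C$ modulo $\Im G$. So the $1$-neighbourhood of the convex core has volume at least $ch-C$. By the bound on bending in \cite{Bri98}, this volume is at most $V_C(X,Z_\tau)+Cm$. Since $\ell_X(\beta)$ is at least the systole of $X$, \eqref{G} follows from \eqref{ell}.

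\emph{Step 3: lowering $\Phi$.} By \eqref{G}, $|G'-1|\le CH_0/t$ for $t\ge2t_0$. Choose $T$ large compared with $H_0$ and $t_0$. There is then a real $x_0$ with $\Re G(x_0+iT)=0$. Integrating $G'$ along the ray $\tau=x_0+it$, $t\ge T$, we find on this ray
$$\Lambda=\frac{2\pi}{t}\big(1+O(H_0/T)\big).$$

Let $\zeta\in\CC/\ZZ$ be the flat coordinate on the cylinder. The map $(\log F)/\Lambda$ is a conformal embedding of the cylinder into $\CC/\ZZ$ of degree one. By Koebe's distortion theorem, it differs from a translation by $O(e^{-ct})$ in $C^3$ on the middle third. The Schwarzian of $F$ there is thus $-\Lambda^2/2+O(e^{-ct})$. The same holds for the Fuchsian developing map, with $\ell$ in place of $\Lambda$. Hence
$$\phi_{Z_\tau}=\big(\tfrac12(\ell^2-\Lambda^2)+O(e^{-ct})\big)\,d\zeta^2 .$$
The direction $\partial/\partial t$ is represented by $-\frac{3}{2t}\,d\bar\zeta/d\zeta$ on the middle third. Using $\ell\le\pi/t$, we obtain along the ray
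$$\frac{\partial V}{\partial t}=\tfrac14\big(\Re\Lambda^2-\ell^2\big)+O(e^{-ct})\ge\frac{c}{t^2}.$$
By \eqref{near}, the limit of $V$ along the ray is at most $V(Z)+C/t_1$. Integrating down to $T$ and using \eqref{near} again,
$$\Phi(Z_{x_0+iT})\le\Phi(Z)+\frac{C}{t_1}-\frac cT+\frac{C\varepsilon_1}{T}.$$
We choose $\varepsilon_1$ so that $C\varepsilon_1\le c/2$. If $\beta$ is short enough that $C/t_1\le c/(4T)$, then $\Phi(Z)\ge\inf\Phi+c/(4T)$. This proves the claim with $\kappa=c/(8T)$.
\end{proof}

\subsection{Encoding a path by local moves}

\begin{proof}[Proof of Proposition \ref{few}]
Take a path of length at most $D+1$ realizing $\sigma$. Represent it by hyperbolic metrics $g_t$ on a fixed orbifold, chosen so that $\dot g_t$ is given by a harmonic Beltrami differential $\mu_t$. The Bergman projection onto harmonic differentials has norm at most $3$ on $L^1(dA)$. The measures $\nu_t=|\mu_t|\,dA$ therefore have total mass at most $3(D+1)$ after integration in $t$.

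\emph{Step 1: shrinking the collars.} Let $u_t(x)$ be the minimum of $1$ and $\varepsilon_0^{-1}$ times the length of the shortest loop of infinite order through $x$. Let $\delta_t$ be the distance defined by $u_t^2g_t$, and let $B_t$ denote its balls. Each collar has bounded $\delta_t$-diameter. A $1$-separated set has at most $Cm$ points, and at most $C_r$ of them lie in any ball of radius $r$. The same is true of the set of cone points.

We claim that, for almost every $t$ with $\delta_t(x,y)\le40$,
\begin{equation}\label{drift}
|\partial_t\delta_t(x,y)|\le C\,\nu_t(B_t(x,42)).
\end{equation}
The logarithmic rate of change of $u_t^2g_t$ at a point $z$ is at most $C$ times the supremum of $|\mu_t|$ on the hyperbolic unit ball about $z$. Let $N(z)$ be the hyperbolic ball of radius $2$ about $z$. The corresponding ball in $\HH^2$ covers it with multiplicity at most $C/u_t(z)$. By the mean value inequality, the supremum is at most $C\nu_t(N(z))/u_t(z)$. So the $\delta_t$-length of a path changes at rate at most $C\int\nu_t(N(z))\,ds$, where $ds$ is hyperbolic arclength. Since $\log u_t$ is uniformly Lipschitz, a $\delta_t$-shortest path has bounded hyperbolic length in each ball $N(z)$. This proves \eqref{drift}.

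\emph{Step 2: a graph that follows the path.} We maintain a graph whose vertices are the cone points and the points of a net. We require that the net be $2$-separated and $4$-dense, that vertices at distance at most $20$ be joined, and that joined vertices be at distance at most $30$. We start from a fixed graph on $X$ whose net is maximal $4$-separated, and we assign distinct ages to its net points.

Divide time into steps during which distances change by at most $1/10$. After each step, make the following moves, one at a time.
\begin{enumerate}
\item Join the pairs at distance at most $20$, and delete the edges longer than $30$.
\item While some point is at distance more than $4$ from the net, add it to the net and join it to all vertices within distance $20$.
\item If two net points are at distance less than $2$, delete the younger one and return to (2).
\end{enumerate}
This terminates, because points added in (2) take no part in (3) during the same step. Throughout, the net is $1$-separated and $7$-dense, and vertices within distance $19$ are joined. The graph is therefore connected, has bounded degree and has at most $Cm$ vertices. Each move takes place inside a connected subgraph of bounded size.

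When a net point $y$ is deleted, its distance to an older one has fallen from at least $4$ to less than $2$. By \eqref{drift}, the integral of $\nu_t(B_t(y,42))$ over its lifetime is at least $c$. The same holds for an edge at $y$ that is deleted for being long. At each time these balls have bounded overlap, so there are at most $C(D+1)$ deletions. The graph always has size at most $Cm$, so there are at most $C(m+D)$ moves in all.

\emph{Step 3: counting the final graphs.} This is the argument of \cite{STT92}. Label the edge ends at each vertex by distinct numbers from a bounded set. Regard a move as consuming a connected set of vertices, including both ends of every edge it changes, and producing fresh copies. Its \emph{type} consists of the labelled induced subgraph and its replacement. There are boundedly many types. Mark each copy of a vertex with the type of the move that will consume it and its position in that type, or with a blank if it survives.

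Call a set of current vertices \emph{ready} if its marks name one type and fill its positions, and its edges follow the pattern of that type. The next move always acts on a ready set. Conversely, given a ready set, consider the first remaining move that consumes one of its vertices. Until that move, the edges at all vertices of the set are unchanged. Following the labels through the connected pattern shows that this move consumes exactly the given set. It thus commutes with all earlier moves, and may be performed first.

We may therefore always act on the first ready set in a fixed order. The final graph is then determined by the list of marks, in the order in which the copies appear. This list has length at most $C(m+D)$. So there are at most $e^{C(m+D)}$ final graphs, with their cone vertices labelled by the cone points of $X$.

Finally, such a graph is drawn in $Y$ with edges of bounded length. Assign each vertex to a nearest point of a fixed maximal $1$-separated subset of $Y$. Proceeding along a spanning tree, we see that there are at most $C^m$ assignments. Each leaves boundedly many choices for each cone point. So each graph accounts for at most $C^m$ bijections.
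\end{proof}

\section{Sequences of closed geodesics whose canonical lift is not minimal}\label{s4}

The geodesics in this section spiral many times around one curve. The canonical lift has to sort the spirals by their lengths, and this costs volume. Another lift can visit them one after the other.

\begin{restate}{counter}
On every closed oriented hyperbolic surface there are filling closed geodesics $\gamma_n$ and lifts $\widetilde\gamma_n$ with $\Vol(M_{\widetilde\gamma_n})\le Cn$ and $\Vol(M_{\widehat\gamma_n})\ge c\,n\log n$ for all large $n$.
\end{restate}

\begin{proof}
Let $\alpha$ be an oriented nonseparating simple closed geodesic. Cutting along it gives a surface $F$ with boundary curves $\alpha^+$ and $\alpha^-$. Choose two orthogeodesics $e$ and $e'$ from $\alpha^+$ to $\alpha^-$. We take $e$ simple, and $e'$ intersecting essentially every essential simple arc and every nonperipheral essential simple closed curve in $F$.

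Let $(r_0,\dots,r_n)$ be an ordering of $\{0,\dots,n\}$ with $r_0=0$ and $r_1=1$. For a large integer $k$, put $N_i=k(r_i+1)$, and let $\gamma^k$ be the closed geodesic homotopic to
$$\alpha^{N_0}\,e'\,\alpha^{N_1}\,e\,\alpha^{N_2}\,e\cdots\alpha^{N_n}\,e .$$
Here $\alpha^{N}$ runs along $\alpha$ from one foot to the next, making $N$ additional full turns. The geodesic crosses $\alpha$ at points $p_0,\dots,p_n$, which cut it into one arc in the class of $e'$ and $n$ arcs in the class of $e$. It is primitive and filling.

In the upper half-plane, let the imaginary axis cover $\alpha$ at the crossing $p_i$. After scaling, the line covering $\gamma^k$ has endpoints of opposite signs, with absolute values comparable to $1$ and to $e^{N_i\ell(\alpha)}$. So $p_i$ is at distance $N_i\ell(\alpha)/2+O(1)$ from both feet, and the crossing angle is comparable to $e^{-N_i\ell(\alpha)/2}$. For $k\ge k_0$, with $k_0$ large, the angles are distinct and are ordered oppositely to the $r_i$.

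On the wall $T_\alpha$ for $\widehat{\gamma^{k_0}}$, choose $n+1$ circles of constant angle, one in each gap between cyclically consecutive crossing angles. Let $M_\infty$ be the complement of $\widehat{\gamma^{k_0}}$ and these circles. An element conjugating a nontrivial power of one circle to a power of another would lie in $\pi_1O_\alpha$. By Lemma \ref{retract}, the two powers would be conjugate in $\pi_1T_\alpha$. This is impossible because cone points separate the circles on both sides. A small isotopy makes the projections of the circles disjoint, so $M_\infty$ is hyperbolic.

\begin{claim}\label{limit}
$\Vol(M_{\widehat{\gamma^k}})\to\Vol(M_\infty)$ as $k\to\infty$.
\end{claim}

\begin{proof}
Cut along $T_\alpha$. Slide the endpoints of the arcs along $\partial F$ at constant speeds, from their positions for $k_0$ to their positions for $k$, keeping the arcs geodesic. An endpoint at distance $x$ from its foot has angle comparable to $e^{-x}$. So on each boundary curve the angles stay distinct and in the same order. The arcs remain distinct, and their canonical lifts remain embedded and disjoint.

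Extend this motion to an isotopy of $PT^1F$ which, on the boundary, carries circles of constant angle to circles of constant angle. Under this identification, the gluing map changes by a homeomorphism of $T_\alpha$ that turns the level of $p_i$ through $(k-k_0)(r_i+1)$ full turns. This is a product of Dehn twists about our circles. Up to sign, the exponent is $k-k_0$ for $n$ of them and $n(k-k_0)$ for the last. Thus $M_{\widehat{\gamma^k}}$ is a Dehn filling of $M_\infty$ along slopes that all tend to infinity. The claim follows from Thurston's Dehn filling theorem \cite{Thu79}.
\end{proof}

\begin{claim}\label{big}
For large $n$, some ordering $(r_i)$ gives $\Vol(M_\infty)\ge c\,n\log n$.
\end{claim}

\begin{proof}
Reinsert $\widehat{\gamma^{k_0}}$ with order $5$, as in Lemma \ref{orb}. The wall minus the circles consists of $n+1$ incompressible spheres, each with two cusps and one cone point. These are rigid, so they can be made totally geodesic and disjoint, as for thrice-punctured spheres \cite{Ada85}. Cut along them. Truncate the cusps where the circles have a fixed small length, and round the corners. The truncated geodesic pieces have embedded collars of definite width, because they have fixed geometry and their lifts to $\HH^3$ are disjoint. So the rounding can be done with bounded curvature.

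We obtain a compact orbifold $R$ with $\Vol(R)\le\Vol(M_\infty)$. Each of its two boundary components is a cyclic chain of $n+1$ copies of a fixed annulus with one cone point, separated by flat cylinders. The point $p_i$ lies in copy number $r_i$.

The $n$ arcs in the class of $e$ lie in the pair of pants $P\subset F$ determined by $\alpha^+\cup e\cup\alpha^-$. Forget the remaining arc, and map $F$ to an annulus by pinching $F\setminus P$ to a disc. This map is covered by a map of trivial circle bundles. Sliding the endpoints of the $n$ arcs towards their feet, scaling all distances by the same factor, moves them through distinct geodesic arcs into a thin rectangle about $e$. So their lifts form a braid, and the target orbifold is $S\times[0,1]$, where $S$ has $n$ cone points. This gives a homomorphism $\pi_1R\to\pi_1S$ as in Proposition \ref{compare}. The resulting bijection of cone points sends $p_i$ to $p_{i+1}$ for $1\le i\le n$, with indices modulo $n+1$.

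Fix one such chain in which all cylinders have height $1$, and let $E_j$ be obtained from it by forgetting cone point number $j$. After forgetting, the two boundary components of $R$ are obtained from $E_0$ and $E_1$ by uniformly quasiconformal deformations and by stretching cylinders. Lemma \ref{stretch} and Propositions \ref{compare} and \ref{path} give
$$d(E_0,E_1;\sigma)\le C\,(n+\Vol(M_\infty)),\qquad\text{where }\sigma(r_i)=r_{i+1}.$$
The $(n-1)!$ orderings give distinct bijections $\sigma$. By Proposition \ref{few}, one of them satisfies $\log\,(n-1)!\le C(n+\Vol(M_\infty))$.
\end{proof}

Fix this ordering, and let $\gamma_n=\gamma^k$ with $k$ very large. Claims \ref{limit} and \ref{big} give the lower bound for its canonical lift.

It remains to construct the other lift. As $k\to\infty$, the geodesics $\gamma^k$ converge to the union of $\alpha$ and two geodesics that follow $e$ and $e'$ and spiral onto $\alpha$. This set does not depend on $n$ or on the ordering. Remove a small disc disjoint from it, and call the remaining surface $\Sigma_0$. For large $k$, the curve $\gamma_n$ lies in $\Sigma_0$. It is homotopic there to a product of $n+1$ powers of $\alpha$ and $n+1$ loops, each equal to one of two fixed loops.

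Trivialize the bundle over $\Sigma_0$, and put $\widetilde\gamma_n(t)=(\gamma_n(t),t)$ for $t\in\mathbb S^1$. Its complement in $\Sigma_0\times\mathbb S^1$ is the mapping torus of the map that pushes a point along $\gamma_n$ (compare \cite{Kra81}). Pushing along $\alpha$ is a product of two commuting Dehn twists. So the monodromy is a product of at most $Cn$ powers of Dehn twists from a fixed finite list. Drilling one curve for each power gives a manifold assembled from at most $Cn$ blocks of finitely many kinds, whose simplicial volume is at most $Cn$. The manifold $M_{\widetilde\gamma_n}$ is a Dehn filling of it, so $\Vol(M_{\widetilde\gamma_n})\le Cn$.
\end{proof}

\section{Lower bound on the volume of $M_{\widetilde\gamma}$}\label{s5}

In this section we show that a lift of small volume gives a short description of the geodesic.

\begin{restate}{count}
For every $\delta>0$ there is $\varepsilon>0$ such that, for large $L$, at most $e^{\delta L}$ coarsely dense closed geodesics of length at most $L$ have a lift with $\Vol(M_{\widetilde\gamma})\le\varepsilon L$.
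\end{restate}

We will cut $\gamma$ into long arcs running between walls. The description records the shape of each wall, the directions of the arcs at their endpoints, and the matching of initial points with terminal points. The first two items are treated in the next two subsections. The third is controlled by Section \ref{s3}.

\subsection{Models for cone tori}

A \emph{model} is a triangulated torus with some marked vertices, given the conformal structure of equilateral triangles. For a nonempty set $Q$ of marked points or cone points, a subscript $Q$ denotes the cone torus in the same conformal class whose cone points are $Q$.

\begin{lemma}\label{models}
For each $m$ there is a list of at most $C^m$ models, each with at most $Cm$ edges, with the following property. For every cone torus $X$ with $m$ cone points, there are a model $E$ in the list and a homeomorphism $h\colon E\to X$, matching marked vertices with cone points, such that:
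\begin{enumerate}
\item each unit ball and each collar of $X$ meets at most $C$ edges;
\item $d(E_Q,X_{h(Q)};h|_Q)\le C|Q|$ for every nonempty set $Q$ of marked vertices.
\end{enumerate}
\end{lemma}

\begin{proof}
Remove from each collar the part where the shortest loops have length less than $\varepsilon_0/10$, and glue the two resulting circles. The new surface has bounded geometry. So it has a triangulation with at most $Cm$ triangles, uniformly bi-Lipschitz to equilateral ones, with the cone points among the vertices. This is $E$. The number of triangulated tori grows at most exponentially in the number of triangles.

We recover $X$ from $E$ by a uniformly quasiconformal deformation followed by the stretching of disjoint cylinders of height $1$. Each of these cylinders meets boundedly many edges, which gives (1). The same description holds after forgetting cone points, so (2) follows from Lemma \ref{stretch}.
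\end{proof}

\subsection{Directions of the strands on a wall}

Let $\alpha$ be a simple closed geodesic, covered by a line $A$ with arclength coordinate $x$. For a geodesic in $\HH^2$ crossing $A$ at $x$ with angle $\theta\in(0,\pi)$, put
$$v=\sin\theta\cdot\big(e^{2\pi ix/\ell(\alpha)},\,e^{2i\theta}\big)\in\CC^2 .$$
Put $v=0$ for all other geodesics. This function is continuous and invariant under $\mathrm{Stab}(A)$, so it assigns a value to each cone point of $W_\alpha$. When $\sin\theta$ is bounded below, $v$ determines the tangent line in $\Sigma$ in a uniformly continuous way.

\begin{lemma}\label{directions}
Let $\eta>0$. Let $\widetilde\gamma$ be a lift of a coarsely dense geodesic, and suppose that $W_\alpha$ has $n$ cone points. Give $W_\alpha$ its hyperbolic metric. One can remove at most
$$\eta n+C_{\alpha,\eta}\Vol(M_{\widetilde\gamma})$$
unit balls and collars from $W_\alpha$ so that $v$ varies by at most $\eta$ on the cone points of each remaining component.
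\end{lemma}

\begin{proof}
Call the cone points and collars of $W_\alpha$ its \emph{nodes}. There are at most $2n$ of them.

\emph{Step 1: most points are near a node.} For $r\ge1$, let $U_r$ be the set of points at distance at least $r$ from all nodes. For almost every $r$, each component $U$ has piecewise smooth boundary. The isoperimetric inequality (\cite{BZ88}, Section 2.2) gives
$$\area(U)\le\mathrm{length}(\partial U)+4\pi\max(0,-\chi(U)).$$
Since $U$ has genus at most one, $-\chi(U)$ is at most its number of boundary curves. Every component of its complement contains a node. So, unless $U$ is a disc, its boundary curves are nontrivial in $\pi_1W_\alpha$ and have length at least $c$. Hence $\area(U_r)\le C\,\mathrm{length}(\partial U_r)$, and the coarea formula gives $\area(U_r)\le Cne^{-cr}$. We can therefore choose $D=D(\eta)$ so that $U_D$ is covered by at most $\eta n/2$ unit balls. We remove these balls.

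\emph{Step 2: pairs of nearby nodes.} A \emph{bond} is a pair of distinct lifts of nodes to the universal cover of $W_\alpha$, at distance at most $2D$, taken modulo $\pi_1W_\alpha$. There are at most $C_Dn$ bonds. A bond is determined by the pair of cyclic stabilizers, which generate a nonelementary group. By Lemma \ref{minimal}, their generators move some point of $\HH^3$ by at most $C_D$.

Such pairs form at most $C_D\Vol(O)$ conjugacy classes in $\pi_1O$. Indeed, the points of $\HH^3$ moved very little by some nontrivial element form disjoint tubes with elementary stabilizers. The two generators cannot preserve the same tube, so our point is within distance $C_D$ of the thick part. The thick part of $O$ is covered by $C\Vol(O)$ unit balls, and at each centre only boundedly many elements have bounded displacement.

\emph{Step 3: the bonds in one conjugacy class.} Fix a pair of cyclic subgroups representing a class, and let $J$ be the group they generate. For each bond in the class, choose $g\in\pi_1O$ conjugating the fixed pair to the pair of that bond. Associate to the bond the line $g^{-1}A$, where $g$ acts through $\pi_1\Sigma$. Distinct bonds give distinct lines. Otherwise their pairs would be conjugate in $\pi_1O_\alpha$, and hence in $\pi_1T_\alpha$ by Lemma \ref{retract}.

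The image of $J$ in $\pi_1\Sigma$ stabilizes all these lines. If it is nontrivial, the class contains only one bond. Otherwise $J\subset\pi_1\OO$, and $J$ is conjugate in $\pi_1\OO$ into $\pi_1T_B$ for each of the lines $B$. The composition of the retractions $r_B$ is then injective on $J$. It kills the meridians of every strand that misses one of the lines. If it killed all meridians, its image would be cyclic. So some strand $s$ crosses all the lines.

Let $r$ be large. Consider a bond whose line meets $s$ at $x$. Call it \emph{deep} if two other lines $B^-$ and $B^+$ of its class cross $s$ on opposite sides of $x$ and miss the ball of radius $r$ about $x$. At most $C_{\alpha,r}$ lines covering $\alpha$ meet such a ball. Ordering the lines along $s$, we see that all but $C_{\alpha,r}$ bonds of each class are deep. In total, at most $C_{\alpha,D,r}\Vol(O)$ bonds are not deep.

\emph{Step 4: the direction of a deep bond.} Translate so that the line of the bond is $A$. Its nodes lift to cone points or collars in the cylinder $T_A$, and loops around them are homotopic in $\OO$ into both $T_{B^-}$ and $T_{B^+}$.

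Neither loop is homotopic to the fibre in the underlying cylinder. Indeed, by coarse density some strand passes near $x$ almost perpendicularly to $s$, and for large $r$ it separates $B^-$ from $B^+$. The homomorphism of Lemma \ref{retract}(2) for this strand would take both the value $0$ and the value $\pm1$ on the loop.

Each loop therefore bounds a disc in the underlying cylinder. Let $s'$ be the strand through any cone point of this disc. The homomorphisms of Lemma \ref{retract}(2) for $s'$ take the value $\pm1$ on the loop. If $s'$ missed $B^-$ or $B^+$, one of them would vanish on it. So $s'$ crosses both lines. It follows that $s'$ has a tangent line within $O(e^{-r})$ of that of $s$ at $x$.

Assign to each collar bounding a disc in the underlying torus the value of $v$ at one cone point of that disc. Assign $0$ to the other collars. We have shown that the values at the two nodes of a deep bond differ by an amount that tends to zero, uniformly, as $r\to\infty$.

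\emph{Step 5: conclusion.} Partition $\CC^2$ by a randomly translated grid of cubes of diameter $\eta$. Call a bond \emph{bad} if it is not deep, or if its two values lie in different cubes. For each bad bond, remove the $D$-neighbourhoods of its nodes, using at most $C_D$ unit balls and collars. If $r$ is large enough in terms of $\alpha$ and $\eta$, then for some translate the bad deep bonds require at most $\eta n/2$ such sets. The total number removed is then as stated.

Every remaining point is at distance less than $D$ from a node, and all such nodes have their values in the same cube. This cube is locally constant, hence constant on each component.
\end{proof}

\subsection{Coding the geodesic}

\begin{proof}[Proof of Theorem \ref{count}]
Fix simple closed geodesics $\alpha_1$ and $\alpha_2$ that fill $\Sigma$. By compactness, there are $b,\theta_0>0$ such that every geodesic segment of length $b$ crosses one of them at an angle in $[\theta_0,\pi-\theta_0]$. Let $K$ be large. Call an oriented geodesic arc \emph{admissible} if it has length between $K$ and $3K$, and begins and ends with such a crossing. Every sufficiently long $\gamma$ of length at most $L$ can be cut into $m\le L/K$ admissible arcs. Throughout, we may discard finitely many geodesics, depending on $K$.

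\emph{Step 1: colours.} Lift an admissible arc to $\HH^2$. The lines covering $\alpha_1$ or $\alpha_2$ at its two ends are far apart. By ping-pong, their stabilizers generate a Schottky group whose convex core is a pair of pants $P$. The two lines cover two boundary curves of $P$. The arc lies in $P$ and is homotopic, with sliding endpoints, to the simple arc joining these two curves. Being geodesic, it is simple in $P$.

Admissible arcs form a compact set, with finitely many pairs of lines up to $\pi_1\Sigma$. For each pair of lines, subdivide the initial vectors by a fine square grid. Call the resulting sets of arcs \emph{colours}. We take the grid so fine that the following hold.
\begin{enumerate}
\item[(a)] The arcs of one colour cross an embedded rectangle in $P$, from one boundary curve to the other, transversally to a foliation of the rectangle by segments.
\item[(b)] Replacing each arc of $\gamma$ by a fixed arc of its colour, and bridging the small gaps, does not change the homotopy class. So the cyclic sequence of colours determines $\gamma$.
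\end{enumerate}
There are at most $C_K$ colours. A segment of length $3K$ passes within distance $1$ of at most $CK$ lines, and at most four squares of a grid meet at a point. Hence there is $\eta_K>0$ such that:
\begin{enumerate}
\item[(c)] knowing $v$ to within $2\eta_K$ at an endpoint of an admissible arc leaves at most $CK$ possibilities for its colour.
\end{enumerate}

\emph{Step 2: the matching for one colour.} Fix a lift of $\gamma$ with $\Vol(M_{\widetilde\gamma})\le\varepsilon L$. The cut points of $\gamma$ are cone points of $W_{\alpha_1}$ and $W_{\alpha_2}$. Suppose that $m_w\ge1$ arcs of $\gamma$ have colour $w$. Let $X_w$ and $Y_w$ be obtained from the appropriate walls by keeping only the initial points, respectively the terminal points, of these arcs. Let $\sigma_w$ send the initial point of each arc to its terminal point.

\begin{claim}\label{match}
$d(X_w,Y_w;\sigma_w)\le Cm_w+C_K\,\varepsilon L$.
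\end{claim}

\begin{proof}
By Scott's theorem \cite{Sco78}, $P$ embeds in a finite cover of $\Sigma$, which depends only on $w$. We discard the finitely many $\gamma$ covered by the third boundary curve of some $P$. By Lemma \ref{minimal}, the piece over $P$ is represented by an orbifold $R$ with least area boundary, and $\Vol(R)\le C_K\varepsilon L$. Two of its boundary components are the walls at the ends of the arcs.

In the piece over $P$, forget all the singular locus except the lifts of our $m_w$ arcs. Cap the third boundary curve of $P$ by a disc, and extend the circle bundle. The foliation in (a) extends to a foliation of the resulting annulus by circles. The orbifold so obtained is therefore $S\times[0,1]$, where $S$ has $m_w$ cone points, and the product structure induces $\sigma_w$. We get a homomorphism $\pi_1R\to\pi_1S$ that maps the group of the third wall into the infinite cyclic group generated by a fibre. The claim follows from Propositions \ref{compare} and \ref{path}.
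\end{proof}

\emph{Step 3: the directions.} For $j=1,2$, let $X_j$ be obtained from $W_{\alpha_j}$ by keeping only the cut points. We omit $j$ if there are none. Choose a model $E_j$ for $X_j$ by Lemma \ref{models}. In each model, fix a walk that visits every vertex and uses each edge at most twice, and order the marked vertices by first visit.

Apply Lemma \ref{directions} to $W_{\alpha_j}$, which has at most $CL$ cone points, with some $\eta\le\eta_K$. Each removed set meets at most $C$ edges of $E_j$. For a unit ball, this holds because the map $W_{\alpha_j}\to X_j$ is $1$-Lipschitz. A collar whose core keeps infinite order maps into a collar of $X_j$. Any other collar maps into a disc with short boundary and at most one cone point, and such a disc has bounded diameter.

Break the walk at every edge that meets a removed set. The marked vertices then fall into at most
$$C\eta L+C_\eta\,\varepsilon L+1$$
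consecutive runs, on each of which $v$ varies by at most $\eta$.

\emph{Step 4: the count.} We record the following data.
\begin{enumerate}
\item The models $E_1$ and $E_2$, and the division of their marked vertices into runs. There are at most $L^2C^{L/K}$ possibilities.
\item For each run, a point of a fixed finite $\eta_K$-net in the range of $v$ that is within $2\eta_K$ of all its values. There are at most $C_K$ possibilities for each run.
\item For each marked vertex, the colours of the arcs that begin and end there. By (c), there are at most $(CK)^{2L/K}$ possibilities.
\item For each colour $w$ that occurs, the bijection $\sigma_w$.
\end{enumerate}
Once (1)--(3) are fixed, $\sigma_w$ is a bijection between two known sets of marked vertices in known models. By Claim \ref{match} and Lemma \ref{models}(2), it is realized between the two corresponding cone tori within distance $Cm_w+C_K\varepsilon L$. Since $\sum_wm_w\le L/K$, Proposition \ref{few} leaves at most $\exp(CL/K+C_K\varepsilon L)$ possibilities for (4).

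These data determine the cyclic sequence of colours, and so determine $\gamma$ by (b). The logarithm of the number of geodesics being counted is therefore at most
$$C\,\frac{\log K}{K}\,L+C_K\,\eta L+C_{K,\eta}\,\varepsilon L+C_K\log L .$$
Choose first $K$, then $\eta$, and then $\varepsilon$, so that each of the first three terms is at most $\delta L/4$. For large $L$ the sum is at most $\delta L$.
\end{proof}

\begin{restate}{main}
There are $c,\kappa>0$ such that, for large $L$, all but a proportion $e^{-\kappa L}$ of the closed geodesics $\gamma$ of length at most $L$ are filling and satisfy $\Vol(M_{\widetilde\gamma})\ge c\,\ell(\gamma)$ for every lift $\widetilde\gamma$.
\end{restate}

\begin{proof}
The number of closed geodesics of length at most $L$ is comparable to $e^L/L$. A geodesic that is not coarsely dense avoids one of finitely many fixed open balls in $T^1\Sigma$. The orbits avoiding a given ball form a closed invariant set. The geodesic flow is expansive, and its unique measure of maximal entropy has full support \cite{Bow74}. So this set has topological entropy less than $1$, and its periodic orbits grow at an exponential rate less than $1$ \cite{BW72}.

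By Theorem \ref{count} with $\delta=1/2$, at most $e^{L/2}$ of the coarsely dense geodesics have a lift of volume at most $\varepsilon L$. For all the other coarsely dense geodesics, every lift has volume greater than $\varepsilon L\ge\varepsilon\ell(\gamma)$.
\end{proof}

\section{Further comments}\label{s6}

Since $\delta$ is arbitrary in Theorem \ref{count}, the linear bound is not tied to the uniform distribution on closed geodesics. Fix $h>0$, and take for each $L$ any family of at least $e^{hL}$ coarsely dense geodesics of length at most $L$. For all but an exponentially small proportion of its members, every lift has volume at least $c_hL$.

We have not treated surfaces with cusps, and in particular not the modular surface. Long cusp excursions prevent us from cutting a geodesic into admissible arcs of finitely many colours.

Two questions remain on closed surfaces. First, is the gap in Theorem \ref{counter} the largest possible? That is, does the existence of a lift of volume $V$ force $\Vol(M_{\widehat\gamma})\le CV\log V$? Second, does the ratio of the two middle terms of Corollary \ref{cor} tend to $1$ for typical geodesics?

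\begin{thebibliography}{BePS19}

\bibitem[Ada85]{Ada85} C. Adams, \emph{Thrice-punctured spheres in hyperbolic $3$-manifolds}, Trans. Amer. Math. Soc. 287 (1985), 645--656.

\bibitem[AST07]{AST07} I. Agol, P. Storm and W. Thurston, \emph{Lower bounds on volumes of hyperbolic Haken $3$-manifolds}, J. Amer. Math. Soc. 20 (2007), 1053--1077.

\bibitem[AW62]{AW62} L. Ahlfors and G. Weill, \emph{A uniqueness theorem for Beltrami equations}, Proc. Amer. Math. Soc. 13 (1962), 975--978.

\bibitem[BePS19]{BePS19} M. Bergeron, T. Pinsky and L. Silberman, \emph{An upper bound for the volumes of complements of periodic geodesics}, Int. Math. Res. Not. (2019); arXiv:1412.2446.

\bibitem[BLP05]{BLP05} M. Boileau, B. Leeb and J. Porti, \emph{Geometrization of $3$-dimensional orbifolds}, Ann. of Math. 162 (2005), 195--290.

\bibitem[Bow74]{Bow74} R. Bowen, \emph{Maximizing entropy for a hyperbolic flow}, Math. Systems Theory 7 (1974), 300--303.

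\bibitem[BW72]{BW72} R. Bowen and P. Walters, \emph{Expansive one-parameter flows}, J. Differential Equations 12 (1972), 180--193.

\bibitem[BrPS19]{BrPS19} A. Brandts, T. Pinsky and L. Silberman, \emph{Volumes of hyperbolic three-manifolds associated with modular links}, Symmetry 11 (2019), 1206.

\bibitem[Bri98]{Bri98} M. Bridgeman, \emph{Average bending of convex pleated planes in hyperbolic three-space}, Invent. Math. 132 (1998), 381--391.

\bibitem[BBB]{BBB} M. Bridgeman, J. Brock and K. Bromberg, \emph{The Weil--Petersson gradient flow of renormalized volume and $3$-dimensional convex cores}, arXiv:2003.00337.

\bibitem[BZ88]{BZ88} Yu. Burago and V. Zalgaller, \emph{Geometric inequalities}, Springer, 1988.

\bibitem[CKMV]{CKMV} T. Cremaschi, Y. Krifka, D. Mart\'inez-Granado and F. Vargas Pallete, \emph{Volume bound for the canonical lift complement of a random geodesic}, arXiv:2108.08419.

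\bibitem[CR20]{CR20} T. Cremaschi and J. A. Rodr\'iguez-Migueles, \emph{Hyperbolicity of link complements in Seifert-fibered spaces}, Algebr. Geom. Topol. 20 (2020); arXiv:1812.00567.

\bibitem[CRY]{CRY} T. Cremaschi, J. A. Rodr\'iguez-Migueles and A. Yarmola, \emph{On volumes and filling collections of multicurves}, arXiv:1911.02732.

\bibitem[Eke74]{Eke74} I. Ekeland, \emph{On the variational principle}, J. Math. Anal. Appl. 47 (1974), 324--353.

\bibitem[EM87]{EM87} D. Epstein and A. Marden, \emph{Convex hulls in hyperbolic space, a theorem of Sullivan, and measured pleated surfaces}, London Math. Soc. Lecture Note Ser. 111 (1987), 113--253.

\bibitem[FH13]{FH13} P. Foulon and B. Hasselblatt, \emph{Contact Anosov flows on hyperbolic $3$-manifolds}, Geom. Topol. 17 (2013), 1225--1252.

\bibitem[FHS83]{FHS83} M. Freedman, J. Hass and P. Scott, \emph{Least area incompressible surfaces in $3$-manifolds}, Invent. Math. 71 (1983), 609--642.

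\bibitem[Kra81]{Kra81} I. Kra, \emph{On the Nielsen--Thurston--Bers type of some self-maps of Riemann surfaces}, Acta Math. 146 (1981), 231--270.

\bibitem[RM20]{RM20} J. A. Rodr\'iguez-Migueles, \emph{A lower bound for the volumes of complements of periodic geodesics}, J. Lond. Math. Soc. 102 (2020); arXiv:1711.10757.

\bibitem[Sch83]{Sch83} R. Schoen, \emph{Estimates for stable minimal surfaces in three-dimensional manifolds}, Ann. of Math. Stud. 103 (1983), 111--126.

\bibitem[SY79]{SY79} R. Schoen and S.-T. Yau, \emph{Existence of incompressible minimal surfaces and the topology of three dimensional manifolds with non-negative scalar curvature}, Ann. of Math. 110 (1979), 127--142.

\bibitem[Sco78]{Sco78} P. Scott, \emph{Subgroups of surface groups are almost geometric}, J. London Math. Soc. 17 (1978), 555--565.

\bibitem[STT92]{STT92} D. Sleator, R. Tarjan and W. Thurston, \emph{Short encodings of evolving structures}, SIAM J. Discrete Math. 5 (1992), 428--450.

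\bibitem[Thu79]{Thu79} W. Thurston, \emph{The geometry and topology of three-manifolds}, lecture notes, Princeton University, 1979.

\bibitem[Wal68]{Wal68} F. Waldhausen, \emph{On irreducible $3$-manifolds which are sufficiently large}, Ann. of Math. 87 (1968), 56--88.

\end{thebibliography}
\end{document}
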